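\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\title{Indecomposable division algebras of prime exponent\\ in cohomological dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcounter{cpt}[section]
\renewcommand{\thecpt}{\thesection.\arabic{cpt}}
\newcounter{sub}[cpt]
\renewcommand{\thesub}{\thecpt.\arabic{sub}}
\newcommand{\num}[1]{\par\bigskip\refstepcounter{cpt}\label{#1}\noindent{\bf (\thecpt)}\hspace{.1cm}}
\newcommand{\subnum}[1]{\par\medskip\refstepcounter{sub}\label{#1}\noindent{\bf (\thesub)}\hspace{.1cm}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip{\em Proof.} }
\newcommand{\fin}{~$\Box$}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\HH}{\mathrm H}
\newcommand{\KK}{\mathrm K}
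\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

How large must the cohomological dimension of a field be for it to carry a division algebra of prime exponent $p$ and index $p^n$, $n\geq2$, that is not a tensor product of smaller algebras? Barry and Merkurjev \cite{bar} found the answer, which is $3$, for exponent $2$ and index $8$. We show that dimension $3$ suffices for every prime $p$ and every index for which such algebras exist at all. The examples are Azumaya algebras on smooth projective curves over fields of cohomological dimension $2$.

\head{The objects in question.} A central division algebra $A$ over a field $F$ is {\em decomposable} if it is the tensor product of two central $F$-algebras of degree greater than $1$. An indecomposable algebra has index $p^b$ and exponent $p^a$ for some prime $p$. When $a\geq2$, indecomposability can often be read off from the index of $A^{\otimes p}$. For $a=1$ this gives no information, and one turns to the Chow group $\CH^2(\SB(A))$ of the Severi--Brauer variety: by a theorem of Karpenko, a division algebra of prime exponent is indecomposable as soon as this group has torsion.

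\head{Earlier results.} Albert \cite{alb} proved that division algebras of exponent $2$ and index $4$ decompose. Indecomposable algebras of prime exponent were constructed by Amitsur, Rowen and Tignol \cite{art} for $p=2$, then by Tignol \cite{tig} and Jacob \cite{jac}. Karpenko \cite{kar1,kar2} showed that the generic algebra of exponent $p$ and index $p^n$ is indecomposable outside Albert's case.

Less is known over fields of small dimension (and characteristic different from $p$). In dimension $2$, division algebras of exponent $2$ are products of quaternion algebras (Merkurjev, see \cite[th.~3]{kah}). Function fields of $\ell$-adic curves have dimension $3$ and carry indecomposable algebras whose exponent is smaller than their index \cite{bmt}. However, if such a field contains $\mu_p$ and $p\neq\ell$, each of its Brauer classes of exponent $p$ is a sum of two symbols \cite{sur}. The first example of prime exponent in dimension $3$ is that of \cite{bar}. Its proof rests on a computation of Merkurjev, which shows that the torsion of $\CH^2$ for an algebra of degree $8$ and exponent $2$ survives over function fields of $4$-fold Pfister quadrics. There is also a characteristic $2$ analogue \cite{bcl}, and an example of Sivatski (see \cite[\S5]{ll}), both again of exponent $2$ and degree $8$. We know of no example in the literature with $p$ odd, or with $p=2$ and index at least $16$.

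\subsection*{The result and the method}

\noindent{\bf Theorem \ref{main}.} {\em Let $p$ be a prime and let $1\leq a\leq b$. There exist a field $k$ of characteristic $0$, containing all roots of unity and with $\cd k\leq2$, a smooth projective geometrically connected curve $C$ over $k$, and an Azumaya algebra on $C$ whose generic fibre $A$ over $F=k(C)$ has the following properties.
\begin{itemize}
\item[$i)$] $A$ is a division algebra of exponent $p^a$ and index $p^b$, and $\cd F\leq3$.
\item[$ii)$] Put $c=\min(a,b-a)$ if $p$ is odd, and $c=\min(a,b-a-1)$ if $p=2$. If $c>0$, then $\CH^2(\SB(A))$ has an element of order $p^c$, and $\cd_pF=3$.
\item[$iii)$] Unless $(p^a,p^b)=(2,4)$, the algebra $A$ is indecomposable, and remains so over every finite extension of $F$ of degree prime to $p$.
\end{itemize}}

\head{Comments.} The main case of $iii)$ is $a=1$. Larger exponents cost nothing more, and $ii)$ then shows that the torsion of $\CH^2$ of Severi--Brauer varieties is unbounded in dimension $3$, at every prime.

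\head{The principle of the proof: a degree on a curve.} We do not follow a torsion class through a tower of fields, as is done in \cite{bar}. We spread the Severi--Brauer variety over a complete curve, where the torsion class becomes a cycle with a non-zero intersection number. Here is the argument for $a=1$. Put $r=p^b$. A torsor under $\GL_r/\mu_p$ on $C$ has a Severi--Brauer fibration $P\to C$ and a determinant, of degree $d$ say. Call the torsor {\em tautological} if $\KK_0(P)$ is generated by the bundles that come from equivariant bundles on $\PP^{r-1}$.

\begin{itemize}
\item[$1)$] If $p^2$ divides $\binom r2$, there is an explicit cycle of codimension $2$ on $P$ which is torsion on the generic fibre and has intersection number $(r-1)d$ with a certain rational class. For a tautological torsor, $d$ is non-zero and every cycle supported on closed fibres has intersection number in $pd\,\ZZ$. The torsion class is therefore non-zero (section~\ref{TAUT}).
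\item[$2)$] A generic curve in an approximation of the classifying space of $\GL_r/\mu_p$ carries a tautological torsor (section~\ref{GEN}).
\item[$3)$] To bring the function field down to dimension $3$, it is enough to bring the field of constants down to dimension $2$. This can be done with torsors under simply connected groups, which create no new classes in $\KK_0$. The torsor thus stays tautological (section~\ref{TOW}).
\end{itemize}

The study of a generic Severi--Brauer variety through generators of its Grothendieck group goes back to Karpenko \cite{kar2}. The approximation of classifying spaces is that of Totaro \cite{tot}. Towers of function fields that lower the cohomological dimension are due to Merkurjev \cite{mer1}, and the variant with Weil restrictions is used in dimension $1$ by Ducros \cite{duc}.

\head{Sharpness, and what remains open.} By a theorem of Peyre, recalled in \ref{peyre}, the group $\CH^2(\SB(A))$ is torsion-free in dimension $2$. So $3$ is, for every $p$, the least dimension in which $p$-torsion occurs. By the theorem of Merkurjev quoted above, $3$ is also the least dimension of a field carrying an indecomposable algebra of exponent $2$ and index $2^n$, for each $n\geq3$. For odd $p$ we do not decide whether indecomposable algebras of exponent $p$ and index at least $p^2$ already exist in dimension $2$. If they do, $\CH^2$ cannot detect them.

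\subsection*{Conventions}

\begin{itemize}
\item All fields contain a fixed algebraically closed field $\Omega$ of characteristic $0$.
\item We fix a prime $p$ and integers $1\leq a\leq b$, and put
$$m=p^a,\qquad r=p^b,\qquad W=\Omega^r,\qquad G=\GL(W)/\mu_m .$$
The space of lines of $W$ is denoted by $\PP(W)$.
\item We take Grothendieck groups only of smooth quasi-projective varieties, where vector bundles and coherent sheaves give the same group. We freely use homotopy invariance, descent along torsors, and the surjectivity of restriction to an open subset or to a generic fibre. See \cite{qui}, and \cite{tho} for the equivariant case.
\item The {\em degree} of a line bundle on a Severi--Brauer variety is its degree on the projective space obtained over an algebraic closure.
\end{itemize}

\section{Severi--Brauer fibrations over a curve}\label{FIB}

\subsection*{Equivariant bundles on projective space}

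\num{weight} A representation $V$ of $\GL(W)$ has {\em weight} $w$ if each scalar $t$ acts on it by $t^w$. The determinant of $V$ is then a power of the determinant of $W$, and evaluation on scalars shows that
$$\det V=(\det W)^{\otimes\, w\dim V/r}.$$
In particular, {\em $r$ divides $w\dim V$}.

For $j\in\ZZ$ let $V(j)$ be the $\GL(W)$-equivariant bundle $V\otimes\OO(j)$ on $\PP(W)$. A scalar $t$ acts on its fibres by $t^{w-j}$. So $V(j)$ is $G$-equivariant when $w\equiv j\pmod m$.

\num{gens} {\bf Lemma.} {\em The group $\KK_0^G(\PP(W))$ is generated by the classes of the $V(j)$, where $0\leq j<r$ and $V$ has weight $w\equiv j\pmod m$.}

\pf By the equivariant projective bundle theorem \cite{tho}, the group $\KK_0^{\GL(W)}(\PP(W))$ is generated by the $V(j)$ with $0\leq j<r$ and $V$ of arbitrary weight. Since $\mu_m$ acts trivially on $\PP(W)$, taking $\mu_m$-invariants is an exact functor from $\GL(W)$-equivariant bundles to $G$-equivariant bundles. It is the identity on the latter, and it kills $V(j)$ when $w\not\equiv j\pmod m$.\fin

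\num{assoc} Let $T$ be a $G$-torsor over a variety $S$. Twisting $\mathrm{End}(W)$ and $\PP(W)$ by $T$ gives an Azumaya algebra $\mathscr A$ of degree $r$ on $S$ and its Severi--Brauer scheme $\pi\colon P\to S$. A $G$-equivariant bundle on $\PP(W)$ gives a bundle on $P$, for which we keep the same name. In particular $P$ carries a line bundle $\OO(m)$. Since $m$ divides $r$, the determinant of $W$ is a character of $G$. It defines a line bundle on $S$, whose first Chern class we call $\delta$.

\subsection*{Chern characters}

\num{curve} From here to the end of section~\ref{TAUT}, $C$ is a smooth projective geometrically connected curve over a field $k$, and $T$ is a $G$-torsor over $C$. The variety $P$ then has dimension $r$. Let $\mathscr T_\pi$ be the relative tangent bundle, and put
$$d=\deg\delta\in\ZZ,\qquad u=\frac1r\,c_1(\mathscr T_\pi)\in\CH^1(P)_\QQ .$$
We regard $\CH(P)_\QQ$ as an algebra over $\CH(C)_\QQ$. On a geometric fibre, $u$ is the class of a hyperplane. Hence $\deg([x]\,u^{r-1})=\deg x$ for every closed point $x$ of $C$.

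\num{chern} {\bf Lemma.} {\em The following hold in $\CH(P)_\QQ$.
\begin{itemize}
\item[$i)$] One has $u^r=0$, and the classes $e^{ju}$, $0\leq j<r$, are linearly independent over $\CH(C)_\QQ$.
\item[$ii)$] If $V$ has weight $w$ and $j$ is any integer congruent to $w$ modulo $m$, then
$$\ch V(j)=\dim V\cdot\Bigl(1+\frac{w-j}{r}\,\delta\Bigr)\,e^{ju}.$$
\item[$iii)$] One has $c_2(\mathscr T_\pi)=\binom r2u^2$.
\item[$iv)$] Let $x$ be a closed point of $C$, let $i\colon P_x\to P$ be the inclusion of its fibre, and let $\mathscr L$ be a line bundle of degree $j$ on $P_x$. Then $\ch(i_*\mathscr L)=[x]\,e^{ju}$.
\end{itemize}}

\pf The obstruction to lifting $T_{\bar k}$ to a $\GL(W)$-torsor lies in $\HH^2(C_{\bar k},\mu_m)=\ZZ/m$. It dies on any smooth connected cover $C'\to C_{\bar k}$ of degree $m$. Pullback to $C'$ is injective on the rational Chow groups of $C$ and of $P$. To prove $i)$, $ii)$ and $iii)$ we may therefore assume that $T$ comes from a vector bundle $E$ of rank $r$.

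Then $P=\PP(E)$ and $\delta=c_1(E)$. Put $\xi=c_1(\OO(1))$. The Euler sequence
$$0\to\OO\to E(1)\to\mathscr T_\pi\to0$$
gives $u=\xi+\delta/r$. As $\delta^2=0$, we get $u^r=\xi^r+\delta\xi^{r-1}=c_r(E(1))=0$. By the projective bundle theorem, $1,u,\dots,u^{r-1}$ is a basis over $\CH(C)_\QQ$. The $e^{ju}$ form another basis, by the Vandermonde determinant. This proves $i)$.

By \ref{weight}, the bundle on $C$ associated with $V$ has Chern character $\dim V\cdot(1+w\delta/r)$. Multiplying by $e^{j\xi}=(1-j\delta/r)e^{ju}$ gives $ii)$. In particular $\ch E(1)=re^u$, so that the total Chern class of $\mathscr T_\pi$ is $(1+u)^r$. This gives $iii)$.

For $iv)$, the normal bundle of $P_x$ is trivial, so the Riemann--Roch theorem gives $\ch(i_*\mathscr L)=i_*\ch\mathscr L$. The degree is injective on $\mathrm{Pic}\,P_x$, so $c_1(\mathscr L)=j\,i^*u$. The projection formula concludes.\fin

\section{Tautological torsors}\label{TAUT}

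\num{deftaut} {\bf Definition.} {\em The torsor $T$ is {\em tautological} if the homomorphism $\KK_0^G(\PP(W))\to\KK_0(P)$ defined in {\rm\ref{assoc}} is surjective.}

\num{cong} {\bf Proposition.} {\em Suppose that $T$ is tautological, and let $y\in\KK_0(P)$. There is a unique expression
$$\ch y=\sum_{j=0}^{r-1}(\rho_j+\gamma_j)\,e^{ju},\qquad \rho_j\in\QQ,\quad\gamma_j\in\CH^1(C)_\QQ .$$
One has $\gamma_0\in\ZZ\delta$. If $m$ does not divide $j$ and $g=\gcd(j,m)$, then}
$$\rho_j\in\frac rg\,\ZZ,\qquad\gamma_j\in\frac mg\,\ZZ\delta .$$

\pf Uniqueness is lemma~\ref{chern}~$i)$. The other assertions are additive in $y$, so by lemma~\ref{gens} we may take $y=V(j)$, with $0\leq j<r$ and $V$ of weight $w\equiv j\pmod m$. By lemma~\ref{chern}~$ii)$ only the $j$-th term occurs, and
$$\rho_j=\dim V,\qquad\gamma_j=\frac{(w-j)\dim V}{r}\,\delta .$$
Recall that $r$ divides $w\dim V$. This settles the case $j=0$. If $m$ does not divide $j$, then $g$ is the exact power of $p$ dividing $j$, hence also the exact power of $p$ dividing $w$. So $r/g$ divides $\dim V$. Since $m$ divides $w-j$, the claim on $\gamma_j$ follows.\fin

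\subsection*{The generic fibre and the closed fibres}

Put $F=k(C)$. Let $A$ be the generic fibre of $\mathscr A$, and let $Y=\SB(A)$ be that of $P$.

\num{index} {\bf Corollary.} {\em Suppose that $T$ is tautological. If $0<j<r$ and $m$ does not divide $j$, then $r/\gcd(j,m)$ divides $\ind A^{\otimes j}$. In particular, $A$ is a division algebra of exponent $m$.}

\pf Put $n=\ind A^{\otimes j}$. There is a vector bundle on $Y$ that becomes $\OO(j)^{\oplus n}$ over $\bar F$ (see \cite[\S8]{qui}). Lift its class to $y\in\KK_0(P)$ and restrict $\ch y$ to $Y_{\bar F}$. We obtain $\sum_i\rho_ie^{iu}=ne^{ju}$ in $\QQ[u]/(u^r)$. Hence $n=\rho_j$, and proposition~\ref{cong} gives the first assertion.

With $j=1$ we see that $A$ has index $r$. With $j=m/p$ we see that $A^{\otimes m/p}$ is not split. Finally $A^{\otimes m}$ is split, because $Y$ carries a line bundle of degree $m$.\fin

\num{vertical} {\bf Corollary.} {\em Suppose that $T$ is tautological. Then $d\neq0$. If $x$ is a closed point of $C$ and $P_x$ carries a line bundle of degree $j$, then $j\deg x\in md\,\ZZ$.}

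\pf By lemma~\ref{chern}~$iv)$, the class of $i_*\OO_{P_x}$ has $\gamma_0=[x]$. Proposition~\ref{cong} gives $\deg x\in d\,\ZZ$. In particular $d\neq0$.

The degrees of the line bundles on $P_x$ form a subgroup of $\ZZ$ containing $m$. Let $g$ be its positive generator. It is enough to show that $g\deg x\in md\,\ZZ$. If $g=m$, we have just done so. Otherwise $g$ is a proper divisor of $m$, so $0<g<r$. If $\mathscr L$ has degree $g$, the class of $i_*\mathscr L$ has $\gamma_g=[x]$. Proposition~\ref{cong} then gives $\deg x\in(m/g)d\,\ZZ$.\fin

\subsection*{A torsion cycle}

\num{torsion} {\bf Theorem.} {\em Suppose that $T$ is tautological. Put $c=\min(a,b-a)$ if $p$ is odd, and $c=\min(a,b-a-1)$ if $p=2$. If $c>0$, then $\CH^2(Y)$ has an element of order $p^c$.}

\pf Put $N=\binom r2$ and $q=\gcd(m^2,N)$. The $p$-adic valuation of $N$ is $b$ if $p$ is odd and $b-1$ if $p=2$. So $q=p^cm$ in both cases. Let $h=c_1(\OO(m))$, and consider the integral class
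$$z=\frac{m^2}{q}\,c_2(\mathscr T_\pi)-\frac Nq\,h^2\ \in\CH^2(P).$$

\subnum{ztors} {\em The restriction $z_{|Y}$ is torsion.} Over a splitting field of $A$ of degree $r$, the variety $Y$ becomes a projective space. There $c_2(\mathscr T_\pi)$ and $h^2$ are respectively $N$ times and $m^2$ times the square of the hyperplane class, so $z$ vanishes. By transfer, $r\,z_{|Y}=0$.

\subnum{zdeg} {\em The intersection number of $z$.} Define $\lambda\colon\CH^2(P)\to\QQ$ by $\lambda(y)=\deg(y\,u^{r-2})$. Lemma~\ref{chern}~$ii)$, applied to the trivial representation with $j=m$, gives $h=mu-(m/r)\delta$. Hence $h^2=m^2u^2-(2m^2/r)\,\delta u$. With lemma~\ref{chern}~$iii)$ we find, in $\CH^2(P)_\QQ$,
$$z=\frac Nq\cdot\frac{2m^2}{r}\,\delta u=(r-1)\,\frac{m}{p^c}\,\delta u .$$
Therefore $\lambda(z)=(r-1)\,md/p^c$.

\subnum{zorder} {\em The order of $z_{|Y}$.} Suppose that $n\,z_{|Y}=0$. By the localization sequence
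$$\bigoplus_x\CH^1(P_x)\to\CH^2(P)\to\CH^2(Y)\to0,$$
in which $x$ runs over the closed points of $C$, the class $nz$ is a finite sum of classes $i_*c_1(\mathscr L)$, with $\mathscr L$ a line bundle on a fibre $P_x$. If $\mathscr L$ has degree $j$, then $\lambda(i_*c_1(\mathscr L))=j\deg x$, which lies in $md\,\ZZ$ by corollary~\ref{vertical}. Thus
$$n\,(r-1)\,\frac{md}{p^c}\in md\,\ZZ .$$
As $d\neq0$ and $r-1$ is prime to $p$, the integer $n$ is divisible by $p^c$. The order of $z_{|Y}$ is therefore finite and divisible by $p^c$, and a suitable multiple of $z_{|Y}$ has order $p^c$.\fin

\section{A generic curve}\label{GEN}

\num{approx} {\bf Lemma.} {\em There exist a representation $M$ of $G$ over $\Omega$, a non-empty $G$-stable open subset $U$ of $M$ and a $G$-torsor $U\to X$ with the following property: $X$ is a smooth open subset of an integral projective variety $\overline X$ of dimension at least $2$, and $\overline X\smallsetminus X$ has codimension at least $2$.}

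\pf The representation $S=\mathrm{Sym}^mW$ of $G$ is faithful. Let $\nu$ be its dimension and $\chi$ its determinant. Put $s=\nu+r^2+1$ and $M=\mathrm{Hom}(\Omega^s,S)$. Let $U\subset M$ be the set of surjective maps. Its complement has codimension $s-\nu+1=\dim G+2$.

Let $R_i$ be the space of polynomials $f$ on $M$ such that $f(gv)=\chi(g)^if(v)$ for all $g\in G$. Since $G$ is reductive, $R=\bigoplus_{i\geq0}R_i$ is a finitely generated domain. The centre of $G$ acts on $M$ by all non-zero homotheties, so $R_0=\Omega$. Hence $\overline X=\mathrm{Proj}\,R$ is an integral projective variety. The quotient map $\varphi\colon M^{ss}\to\overline X$ is surjective, and for $f\in R_1$ it restricts over $D_+(f)$ to $\mathrm{Spec}\,\Omega[M]_f\to\mathrm{Spec}\,(\Omega[M]_f)^G$.

The $\nu\times\nu$ minors belong to $R_1$. Let $X$ be the union of the corresponding open sets $D_+(f)$, so that $\varphi^{-1}(X)=U$. For such a minor $f$, the open set $M_f$ is isomorphic to $\GL(S)\times\mathbb A^{\nu(s-\nu)}$, with $G$ acting by left translation on the first factor. Thus $X$ is smooth of dimension $\dim M-\dim G\geq2$, and $U\to X$ is a $G$-torsor. Finally $\overline X\smallsetminus X$ is the image of a subset of $M\smallsetminus U$, so its dimension is at most $\dim M-\dim G-2$.\fin

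\num{generic} {\bf Proposition.} {\em There exist an extension $k_0$ of $\Omega$ and a smooth projective geometrically connected curve over $k_0$ that carries a tautological $G$-torsor.}

\pf Take $U\to X\subset\overline X$ as in lemma~\ref{approx}. Put $n=\dim X$ and embed $\overline X$ in a projective space. Let $B$ be the affine space of $(n-1)$-tuples of linear forms, and put
$$I=\{(x,\ell_1,\dots,\ell_{n-1})\in X\times B\ :\ \ell_1(x)=\dots=\ell_{n-1}(x)=0\}.$$
The projection $I\to X$ is a vector bundle. Let $k_0=\Omega(B)$ and let $C_0$ be the generic fibre of $I\to B$. It is the intersection of $X$ with a generic linear subspace of codimension $n-1$. By Bertini's theorems, $C_0$ is a smooth geometrically connected curve. The generic linear subspace misses $\overline X\smallsetminus X$, which has dimension at most $n-2$. So $C_0$ is projective.

Pull the torsor $U\to X$ back to $I$ and to $C_0$. Let $P_X$, $P_I$ and $P_0$ be the three Severi--Brauer schemes. The map $U\times\PP(W)\to P_X$ is a $G$-torsor, and $P_I\to P_X$ is a vector bundle. The homomorphism of definition~\ref{deftaut} is therefore the composite
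\begin{align*}
\KK_0^G(\PP(W))\simeq\KK_0^G(M\times\PP(W))&\to\KK_0^G(U\times\PP(W))\\
&\simeq\KK_0(P_X)\simeq\KK_0(P_I)\to\KK_0(P_0).
\end{align*}
The first arrow is restriction to an open subset, and the second is restriction to the generic fibre of $P_I\to B$. Both are surjective.\fin

\section{Lowering the dimension of the field of constants}\label{TOW}

\num{tools} We use two known theorems.

\subnum{merk} {\bf Merkurjev} \cite{mer2}. {\em Let $H$ be a connected reductive group over a field $E$ such that $\mathrm{Pic}(H_L)=0$ for every finite extension $L$ of $E$. For every smooth quasi-projective $H$-variety $Z$, the forgetful map $\KK_0^H(Z)\to\KK_0(Z)$ is surjective.} The hypothesis holds if $H$ is semisimple and simply connected, whether split or not (see \cite[\S6]{san}).

\subnum{susl} {\bf Suslin} \cite[\S24]{sus}. {\em A field $E$ of characteristic $0$ satisfies $\cd E\leq2$ if and only if $\Nrd\colon D^*\to L^*$ is surjective for every finite extension $L$ of $E$ and every central simple $L$-algebra $D$.}

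\num{ksurj} Say that an extension $E'/E$ is {\em $\KK_0$-surjective} if $\KK_0(Z)\to\KK_0(Z_{E'})$ is surjective for every smooth quasi-projective $E$-variety $Z$. This property is transitive. It passes to the union of a chain of extensions, since a vector bundle over the union is defined over a member of the chain.

\num{sc} {\bf Lemma.} {\em Let $\Theta$ be a torsor under a semisimple simply connected group $H$ over $E$. Then $E(\Theta)/E$ is $\KK_0$-surjective.}

\pf Let $H$ act on $Z\times\Theta$ through the second factor. The projection to $Z$ is an $H$-torsor, so the pullback $\KK_0(Z)\to\KK_0(Z\times\Theta)$ is identified with the forgetful map $\KK_0^H(Z\times\Theta)\to\KK_0(Z\times\Theta)$. It is surjective by \ref{merk}. It remains to restrict to the generic fibre of $Z\times\Theta\to\Theta$.\fin

\num{tower} {\bf Proposition.} {\em Every field $k_0$ has a $\KK_0$-surjective extension $k$ with $\cd k\leq2$.}

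\pf Let $E$ be a field. Consider the triples $(L,D,\alpha)$, where $L$ is a finite extension of $E$, $D$ is a central simple $L$-algebra and $\alpha\in L^*$. To such a triple attach the Weil restriction from $L$ to $E$ of the variety $\{x\in D:\Nrd x=\alpha\}$. It is a torsor under the simply connected group $\mathrm R_{L/E}\SL_1(D)$.

Well-order a set of representatives of these triples. Starting from $E$, take in turn the function field of each torsor over the field already constructed, and take unions at limit ordinals. By lemma~\ref{sc} and \ref{ksurj}, the result is a $\KK_0$-surjective extension $E^+$ of $E$. Each of the torsors has a point over $E^+$.

Put $k_{n+1}=k_n^+$ and $k=\bigcup_nk_n$. The extension $k/k_0$ is $\KK_0$-surjective. Every triple $(L,D,\alpha)$ over $k$ comes by extension of scalars from a triple over some $k_n$. The corresponding torsor has a point over $k_{n+1}$, hence over $k$. So $\alpha$ is a reduced norm from $D$, and $\cd k\leq2$ by \ref{susl}.\fin

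\section{The main theorem}\label{MAIN}

\num{recall} Two further known results relate $\CH^2$ to algebras and to Galois cohomology. In both, $A$ is a central simple algebra over a field $F$ and $Y=\SB(A)$.

\subnum{karp} {\bf Karpenko} \cite[prop.~5.3]{kar2}. {\em If $A$ is a decomposable division algebra of prime exponent, then $\CH^2(Y)$ is torsion-free.}

\subnum{peyre} {\bf Peyre} \cite{pey}. {\em The torsion subgroup of $\CH^2(Y)$ is isomorphic to the quotient of
$$\ker\bigl(\HH^3(F,\QQ/\ZZ(2))\to\HH^3(F(Y),\QQ/\ZZ(2))\bigr)$$
by the subgroup of classes $(f)\cup[A]$ with $f\in F^*$.}

\num{main} {\bf Theorem.} {\em There exist an extension $k$ of $\Omega$ with $\cd k\leq2$, a smooth projective geometrically connected curve $C$ over $k$, and an Azumaya algebra on $C$ whose generic fibre $A$ over $F=k(C)$ has the following properties.
\begin{itemize}
\item[$i)$] $A$ is a division algebra of exponent $p^a$ and index $p^b$, and $\cd F\leq3$.
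\item[$ii)$] Put $c=\min(a,b-a)$ if $p$ is odd, and $c=\min(a,b-a-1)$ if $p=2$. If $c>0$, then $\CH^2(\SB(A))$ has an element of order $p^c$, and $\cd_pF=3$.
\item[$iii)$] Unless $(p^a,p^b)=(2,4)$, the algebra $A$ is indecomposable, and remains so over every finite extension of $F$ of degree prime to $p$.
\end{itemize}}

\pf Take the curve $C_0$ over $k_0$ and the tautological torsor given by proposition~\ref{generic}, with Severi--Brauer scheme $P_0$. Let $k/k_0$ be given by proposition~\ref{tower}, and put $C=C_0\times_{k_0}k$. The map $\KK_0(P_0)\to\KK_0(P_0\times_{k_0}k)$ is surjective, so the torsor is still tautological over $C$. Let $\mathscr A$ be its Azumaya algebra and $A$ the generic fibre.

\subnum{pfi} We have $\cd F\leq\cd k+1\leq3$. The rest of $i)$ is corollary~\ref{index}. The first part of $ii)$ is theorem~\ref{torsion}. By \ref{peyre} it implies that the $p$-primary part of $\HH^3(F,\QQ/\ZZ(2))$ is non-zero, so that $\cd_pF=3$.

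\subnum{pfprime} Let us prove $iii)$ for $a=1$. Let $F'/F$ be finite of degree prime to $p$. Then $A_{F'}$ is a division algebra of exponent $p$. If $b=1$ there is nothing to prove. Otherwise, since the case $(2,4)$ is excluded, we have $c=1$. The kernel of $\CH^2(\SB(A))\to\CH^2(\SB(A_{F'}))$ is killed by $[F':F]$. So the second group has an element of order $p$, and $A_{F'}$ is indecomposable by \ref{karp}.

\subnum{pfcomp} For $a\geq2$ the argument is classical (compare \cite{sal}). By corollary~\ref{index} with $j=p$, the index of $A^{\otimes p}$ is divisible by $r/p$, and this remains true over $F'$. Suppose that $A_{F'}=A_1\otimes A_2$, with $A_i$ of degree $r_i\geq p$. The $p$-th exterior power of $A_i$ is Brauer equivalent to $A_i^{\otimes p}$ and has degree $\binom{r_i}{p}$, whose $p$-part is $r_i/p$. So $\ind A_i^{\otimes p}$ divides $r_i/p$, and $\ind A_{F'}^{\otimes p}$ divides $r/p^2$. This is a contradiction.\fin

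\section{Some consequences}\label{CONS}

In this section $n\geq2$ if $p$ is odd, and $n\geq3$ if $p=2$. We apply theorem~\ref{main} with $a=1$ and $b=n$.

\num{special} {\bf Corollary.} {\em There exist a field $F'$ of characteristic $0$, whose absolute Galois group is a pro-$p$ group of cohomological dimension $3$, and an indecomposable division algebra $A'$ over $F'$ of exponent $p$ and index $p^n$. The class of $A'$ is not a sum of $n$ symbols of degree $p$. Moreover, the function field of $\SB(A')$ kills a class of $\HH^3(F',\QQ/\ZZ(2))$ that is not of the form $(f)\cup[A']$.}

\pf Let $F'$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $F$, and put $A'=A_{F'}$. Then $\cd F'=\cd_pF=3$. The field $F'$ is a filtered union of extensions of degree prime to $p$. By \ref{pfprime}, $A'$ is a division algebra of exponent $p$, and $\CH^2(\SB(A'))$ has an element of order $p$. Indecomposability follows from \ref{karp}, and the last assertion from \ref{peyre}. If the class of $A'$ were a sum of $n$ symbols, comparison of degrees would make $A'$ isomorphic to their tensor product.\fin

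\bigskip
For $n=3$, the first assertion of the next corollary is due to Barry and Merkurjev \cite{bar}. The present proof does not use the Chow groups of quadrics.

\num{two} {\bf Corollary.} {\em Let $n\geq3$.
\begin{itemize}
\item[$i)$] The least $2$-cohomological dimension of a field of characteristic $0$ that carries an indecomposable division algebra of exponent $2$ and index $2^n$ is $3$.
\item[$ii)$] Such an algebra exists over the function field of a smooth projective curve $C$, with the additional property that it becomes a tensor product of $n$ quaternion algebras over the completion at every closed point of $C$.
\end{itemize}}

\pf We use Merkurjev's theorem \cite[th.~3]{kah}: over any field of characteristic $0$ and $2$-cohomological dimension at most $2$, a division algebra of exponent $2$ is a tensor product of quaternion algebras. Together with theorem~\ref{main}, it gives $i)$.

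For $ii)$, let $\mathscr A$ be the Azumaya algebra of theorem~\ref{main} and let $x$ be a closed point of $C$. Since $\cd k(x)\leq2$, the fibre of $\mathscr A$ at $x$ is a tensor product of $n$ quaternion algebras, some of which may be split. Lift them to the completed local ring at $x$. An Azumaya algebra over that ring is determined up to isomorphism by its closed fibre, so the tensor product of the lifts is isomorphic to the restriction of $\mathscr A$.\fin

\end{document}
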